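\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\sM}{\sigma_{\rm M}}
\newcommand{\sH}{\sigma_{\rm H}}

\begin{document}

\title{Surface acoustic waves and an array of quantum wires in a
magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the attenuation and the velocity shift of a surface acoustic
wave in an array of disordered quantum wires, including the effect of a
magnetic field on the electron wave functions. The dissipative part of the
polarization is shown to have rank one for each subband. This allows us to
solve the equation for the dielectric matrix for any wire width, any
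direction of propagation, and any ratio of the frequency to the scattering
rate. The field opens a mechanism of absorption that is absent from the
earlier theory: a wave that crosses the wires drives backscattering between
their opposite edges. This gives absorption peaks whose area does not depend
on localization. At such a peak a wave that travels along the wires is
estimated to be absorbed $10^3$--$10^4$ times more weakly. For parabolic
wires with disorder that varies along the wire we find a relation between
the two geometries that is exact at long wavelengths for any interaction,
disorder strength and temperature, and holds through the subband thresholds.
For arbitrary confinement and disorder we prove a lower bound on the low
frequency absorption.
\end{abstract}

\maketitle

\section{Introduction}

A surface acoustic wave (SAW) on a piezoelectric substrate carries an
electric field, and its attenuation and velocity measure the response of a
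nearby two dimensional electron gas (2DEG) without contacts
\cite{WKW86,WSW89}. When the 2DEG is periodically modulated, this response
is described by a dielectric matrix \cite{LEM98}.

An array of separate quantum wires (QWR's) is the limit of strong
modulation. Nash {\it et al.} \cite{NBB96} found that the transmission of a
SAW across such an array oscillates as a magnetic field depopulates the
subbands, and that there are no such oscillations when the SAW travels along
the wires. The data were first modeled with the golden rule \cite{Boe97}.

A theory that includes disorder and collective screening was given by Rokni
and Levinson \cite{RL}. They solved the equation for the dielectric matrix
in the random phase approximation (RPA), for narrow wires with localized
electrons, in the two principal geometries. The magnetic field was allowed
only to shift the subbands. The resulting absorption was of the same order
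in both geometries, and in both it diverged at the subband thresholds. The
authors noted the disagreement with experiment, and asked whether the effect
of the field on the wave functions and on the localization length should be
included.

In this work we include it, and find that it makes the two geometries
qualitatively different. There are three results. The first,
Eq.~(\ref{main}), is the RPA dielectric function in a magnetic field, for
any direction of the SAW and without the narrow wire approximation. The
second, Eq.~(\ref{exact-eps}), is an exact relation between the two
geometries for parabolic wires. It requires neither the RPA, nor the
separate averaging of the polarization, nor a Fermi level far from
threshold. The third, Eq.~(\ref{bound}), is an exact lower bound which shows
that the new absorption is present for any confinement.

Several known ideas will be used. We describe the Fermi points as edge
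channels \cite{Hal82,Wen90}. The screening of such channels, and their
absorption of a field parallel to the edges, were studied in
Refs.~\cite{CB96,OF95}. The conductivity of a single disordered channel is
taken from the work of Berezinskii and its extensions
\cite{Ber74,Gog82,GDP83,ISOF12}, and we add nothing to it. Our exact
relation rests on the center of mass equation that underlies the generalized
Kohn theorem \cite{Kohn61,BJH89}, which we apply to wires whose longitudinal
disorder violates that theorem. Related effects are the classical response
of a strip with a local conductivity \cite{MS05}, and the transverse
polarization that accompanies a current in a clean ladder
\cite{PLMZ99,GFG19}. The lower bound is a variant of Mazur's inequality
\cite{Maz69} for a quantity that is only approximately conserved.

The model is defined in section \ref{formulation}, where we also explain
what is lost when the zero field wave functions are used. Section
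\ref{dielectric} recalls the dielectric matrix, and section \ref{wf}
describes the electron states and their scattering. The polarization and the
inverse dielectric function are calculated in section \ref{calculation}. The
exact results are derived in section \ref{exact}, and section
\ref{discussion} contains the discussion and numerical estimates.

\section{Formulation of the problem}
\label{formulation}

The wires run along $y$ and form a lattice of period $d$ in the $x$
direction. There is no tunneling between them, and the electrons of a wire
occupy a strip of width $w<d$. An electron of charge $e$ and effective mass
$m$ in the wire centered at $x=0$ has the Hamiltonian ($\hbar=1$)
\be
 \label{H}
 H=\frac{p_x^2}{2m}+\frac{(p_y-m\omega_c x)^2}{2m}+V_c(x)+U(x,y),
\ee
where $\omega_c=eB/mc$, $V_c$ is an even confining potential, and $U$ is the
random potential. The two spin directions will be counted as separate
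subbands.

The SAW has wave vector ${\bf q}=(q_x,q_y)$ and frequency $\omega=v_S q$.
Its attenuation per unit length and its velocity shift are \cite{LEM98,RL}
\be
 \label{Gamma}
 \Gamma=-qK\,{\rm Im}\,\epsilon^{-1}_{0,0},\qquad
 \frac{\Delta v}{v}=K\,{\rm Re}\left(\epsilon^{-1}_{0,0}-1\right).
\ee
Here $K=\alpha^2/2$ is the piezoelectric coupling constant, which we take to
be the same in the directions that are compared. The subscripts $\perp$ and
$\parallel$ will refer to ${\bf q}$ across and along the wires.

The role of the field can be seen before any calculation. At $B=0$ the
states $k$ and $-k$ of a subband have the same transverse profile. A
potential that depends only on $x$ shifts them equally, and leaves the
subband in equilibrium. This is why the perpendicular absorption of
Ref.~\cite{RL} appeared only through the admixture of other subbands by the
transverse gradient of $U$. At $B\neq0$ we have $mv_y=p_y-m\omega_c x$, so a
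state of momentum $k$ and velocity $v$ is centered at
$(k-mv)/m\omega_c$. The right and the left movers lie on opposite sides of
the wire, and a transverse electric field gives them different
electrochemical potentials. Backscattering relaxes this difference by moving
charge across the wire. Energy is therefore absorbed within a single
subband, even if $U$ does not depend on $x$.

\section{The dielectric function}
\label{dielectric}

The array couples the wave vectors $(q_s,q_y)$, where $q_s=q_x+2\pi s/d$ and
$s$ is an integer. Let $\Pi_{s,s'}$ be the disorder averaged polarization of
one wire, and let $\cV$ be the diagonal matrix with elements
\be
 \cV_s=\frac{2\pi e^2}{\kappa d\,(q_s^2+q_y^2)^{1/2}},
\ee
where $\kappa$ is the background dielectric constant. The RPA equation of
Ref.~\cite{RL} is $\epsilon^{-1}=1+\cV\Pi\epsilon^{-1}$, so that
\be
 \label{RPA}
 \epsilon^{-1}_{0,0}=\frac{1}{\cV_0}
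 \left[(\cV^{-1}-\Pi)^{-1}\right]_{0,0}.
\ee
We shall use this equation in section \ref{calculation}. There $V_c$ is
understood to be the self consistent confining potential.

In section \ref{exact} we need a form that does not rely on the RPA. Let
$\sigma_{ij}$ be the conductivity that relates the $s=0$ component of the
current of the interacting array to the $s=0$ component of the total
electric field. By definition it contains all the local fields
\cite{AW}. The continuity equation and the Coulomb law then give
\be
 \label{macro}
 \epsilon\equiv\frac{1}{\epsilon^{-1}_{0,0}}
 =1+\frac{i}{\sM}\sum_{ij}\frac{q_iq_j}{q^2}\,\sigma_{ij},
 \qquad \sM=\frac{\kappa\omega}{2\pi q}=\frac{e^2\omega}{q^2\cV_0 d}.
\ee
It was pointed out in Ref.~\cite{RL} that such a formula fails if the
conductivity is calculated without the local fields. That objection does not
apply to the $\sigma_{ij}$ defined here.

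\section{The random potential and the wave functions}
\label{wf}

For $U=0$ the eigenfunctions of (\ref{H}) are $\phi_{nk}(x)e^{iky}$, with
real $\phi_{nk}$ and energies $E_{nk}$. The symmetry of $V_c$ gives
$E_{n,-k}=E_{nk}$ and $\phi^2_{n,-k}(x)=\phi^2_{nk}(-x)$. We assume that
each of the $N$ occupied subbands has two Fermi points $\pm k_n$, with
velocities $\pm v_n$. Its density of states is $\nu_n=1/\pi v_n$. The shape
of the Fermi states enters through the real form factors $c_{ns}$ and
$b_{ns}$,
\be
 \label{cb}
 c_{ns}+ib_{ns}=\int dx\,\phi^2_{n,k_n}(x)\,e^{iq_sx}.
\ee
At $B=0$ all the $b_{ns}$ vanish.

A potential energy $\sum_s\varphi_s e^{iq_sx+iq_yy-i\omega t}$ acts on the
right and the left movers of subband $n$ as $\varphi_S\pm\varphi_A$, with
amplitudes
\be
 \label{phiSA}
 \varphi_S=\sum_s c_{ns}\varphi_s,\qquad
 \varphi_A=i\sum_s b_{ns}\varphi_s .
\ee
As in the lowest approximation of Ref.~\cite{RL}, we neglect the mixing of
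different subbands by $U$. (This assumption is not made in section
\ref{exact}.) Near the Fermi points the Hamiltonian of subband $n$ is then
\be
 \label{h}
 h_n=\begin{pmatrix}
 -iv_n\partial_y+U_n^{+}+\varphi_S+\varphi_A & U_n^{b}\\
 U_n^{b*} & iv_n\partial_y+U_n^{-}+\varphi_S-\varphi_A
 \end{pmatrix},
\ee
where $U_n^{\pm}(y)$ and $U_n^b(y)$ are the forward and backward matrix
elements of $U$. Let $l_n$ be the backscattering length, which is also the
localization length, and let $\tau_n=l_n/2v_n$ be the transport time. The
description (\ref{h}) requires $q_yw\ll1$. It also requires that $\omega$,
$v_nq_y$, $1/\tau_n$ and the temperature be small compared with the subband
spacing and with $\epsilon_{Fn}$, the height of the Fermi level above the
bottom of the subband. There is no restriction on $w/d$, $q_xd$,
$\omega\tau_n$ or $q_yl_n$.

The length $l_n$ will be treated as a parameter, but it is useful to know
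how it varies. In the Born approximation
\be
 \frac{1}{l_n}=\frac{1}{v_n^2}\int\frac{dp}{2\pi}\,S_U(p,2k_n)
 \left|\langle n,-k_n|e^{ipx}|n,k_n\rangle\right|^2 ,
\ee
where $S_U$ is the power spectrum of $U$. Suppose that $U$ has the
correlator $\langle U^2\rangle e^{-r^2/2\xi^2}$, and that the Fermi states
are Gaussians, $\phi^2\propto e^{-(x\mp x_0)^2/a^2}$, as in the lowest
subband of a parabolic wire. Then
\be
 \label{l0}
 \frac{1}{l_0}=\frac{\sqrt{2\pi}\,\langle U^2\rangle\,\xi^2}
 {v_0^2\sqrt{\xi^2+a^2}}\,
 \exp\left(-2k_0^2\xi^2-\frac{2x_0^2}{a^2}\right).
\ee
This suppression of backscattering is well known \cite{MF90,BFS93}. Since
$x_0\propto k_0$, the exponent is proportional to $\epsilon_{F0}$. The
product $\omega\tau_n$ can thus change by orders of magnitude as the field
is swept, and we need a theory that holds for all its values.

We denote by $\sigma_n(q_y,\omega)$ the one dimensional conductivity of the
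model (\ref{h}), that is, its response to $\varphi_S$ at $\varphi_A=0$, and
we write $r_n=1/\sigma_n$. For $\omega\tau_n\gg1$ it has the Drude form
\be
 \label{Drude}
 r_n=\frac{1}{e^2\nu_nv_n^2}
 \left(\frac{1}{\tau_n}-i\omega+\frac{iv_n^2q_y^2}{\omega}\right).
\ee
This form holds at all $\omega\tau_n$ if dephasing destroys the interference
between successive backscattering events. In a phase coherent wire
$\sigma_n/e^2l_n$ is a universal function of $\omega\tau_n$ and $q_yl_n$,
which is determined by Berezinskii's equations \cite{Ber74,Gog82}. For
$\omega\tau_n\ll1$ and $q_yl_n|\ln\omega\tau_n|\ll1$ its leading imaginary
and real parts are \cite{Ber74,Gog82,GDP83,ISOF12}
\be
 \label{MB}
 \sigma_n=4e^2\nu_nl_n^2\,\omega
 \left[-i\zeta(3)+\pi\nu_nl_n\,\omega\ln^2(\omega\tau_n)\right].
\ee

\section{Calculation of $\Pi$ and $\epsilon^{-1}$}
\label{calculation}

We first show that the whole response of a subband is fixed by $\sigma_n$.
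Let $\rho_\pm$ be the excess densities of the right and the left movers, and
let $\rho_{S,A}=\rho_+\pm\rho_-$. A force displaces each Fermi point at the
rate $-\partial_y(\varphi_S\pm\varphi_A)$, so that
\be
 \label{chiral}
 \partial_t\rho_\pm\pm v_n\partial_y\rho_\pm
 =\mp\frac{1}{2\pi}\,\partial_y(\varphi_S\pm\varphi_A)\pm I ,
\ee
where $I$ is the rate of backscattering. It cancels in the sum of the two
equations, which is the continuity equation for the particle current
$j=v_n\rho_A+\varphi_A/\pi$. The last term of $j$ is the Hall drift of the
filled states. Hence
\be
 \label{rhoSA}
 \rho_S=\frac{q_y}{\omega}\,j,\qquad
 \rho_A=\frac{j}{v_n}-\nu_n\varphi_A .
\ee

To find $j$ we substitute $\psi=e^{-i\Theta}\psi'$, with
$\partial_y\Theta=\varphi_A/v_n$, into the Schr\"odinger equation with the
Hamiltonian (\ref{h}). The phase is the same for both components, so the
random terms are unchanged, and so are $\rho_S$ and $j$. The transformation
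removes $\varphi_A$ and replaces $\varphi_S$ by
$\varphi_S-\partial_t\Theta$. In every realization of the disorder,
therefore, the subband responds only to the force
$-\partial_y\varphi_S+\partial_t\varphi_A/v_n$. After averaging, and using
(\ref{phiSA}),
\be
 \label{j}
 j=-\frac{i\sigma_n}{e^2}\sum_s u^*_{ns}\varphi_s,\qquad
 u_{ns}=q_yc_{ns}-i\frac{\omega}{v_n}\,b_{ns}.
\ee

The density of the subband is
$\rho_+\phi^2_{n,k_n}(x)+\rho_-\phi^2_{n,k_n}(-x)$, and its $s$th harmonic
is $c_{ns}\rho_S-ib_{ns}\rho_A$. By (\ref{rhoSA}) this equals
$u_{ns}j/\omega-\nu_nb_{ns}\sum_{s'}b_{ns'}\varphi_{s'}$. We sum over the
subbands and add the virtual intersubband transitions, which can be
evaluated at $\omega=q_y=0$ and $U=0$. In matrix notation,
\be
 \label{Pi}
 \Pi=-\Lambda-\frac{i}{e^2\omega}\sum_{n}\sigma_n\,u_nu_n^\dagger,\qquad
 \Lambda=\Lambda^0+\sum_n\nu_n\,b_nb_n^T ,
\ee
where
\be
 \Lambda^0_{s,s'}=\sum_{n\neq n'}\int\frac{dk}{2\pi}\,
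 \frac{f(E_{nk})-f(E_{n'k})}{E_{n'k}-E_{nk}}\,
 \langle nk|e^{-iq_sx}|n'k\rangle\langle n'k|e^{iq_{s'}x}|nk\rangle
\ee
and $f$ is the Fermi function. The matrices $\Lambda^0$ and $\Lambda$ are
real, symmetric and non-negative, and depend neither on the frequency nor on
the disorder. All the dissipation is contained in one term of rank one for
each subband.

This structure allows us to invert the matrix in (\ref{RPA}). We introduce
the statically screened interaction $\cW$ and its projections,
\be
 \label{W}
 \cW=(\cV^{-1}+\Lambda)^{-1},\qquad
 g_n=(u_n^\dagger\cW)_0,\qquad
 \cU_{nn'}=u_n^\dagger\cW u_{n'} .
\ee
Then $\cV^{-1}-\Pi=\cW^{-1}+uDu^\dagger$, where $u$ has the columns $u_n$
and $D={\rm diag}(i\sigma_n/e^2\omega)$. The inverse of this matrix is
$\cW-\cW u(D^{-1}+\cU)^{-1}u^\dagger\cW$, as one checks by multiplication.
With $r={\rm diag}(r_n)$ we obtain
\be
 \label{main}
 \epsilon^{-1}_{0,0}=\frac{1}{\cV_0}\left[\cW_{0,0}
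 -g^\dagger\left(\cU-ie^2\omega r\right)^{-1}g\right].
\ee
Together with (\ref{Gamma}), this gives the attenuation and the velocity
shift for any direction of ${\bf q}$. The electrostatics of the clean array
enters through $\cW$, and the disorder enters only through the $N$ numbers
$r_n$. No cutoff on $s$ is needed, because the form factors (\ref{cb})
decay.

The formulas of Ref.~\cite{RL} follow when $B=0$ and the wires are narrow.
In the parallel case we set $b_{ns}=0$, take $c_{ns}=1$ up to a cutoff, and
drop $\Lambda^0$. Equation (\ref{main}) becomes
$1+\cV_0\Pi^\parallel/(1-\Pi^\parallel\sum_s\cV_s)$, with
$\Pi^\parallel=-iq^2\sum_n\sigma_n/e^2\omega$. In the perpendicular case
$u_n=0$ and $\Lambda^0_{s,s'}\propto q_sq_{s'}$, which gives the formula of
Ref.~\cite{RL} with the real part of $\Pi^\perp$. The imaginary part found
there is due to subband mixing, and we recover it in section \ref{exact}.

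Consider now the perpendicular geometry at $B\neq0$. Here
$u_n=-i\omega b_n/v_n$, and (\ref{main}) reads
\be
 \label{perp}
 \epsilon^{-1}_\perp=\frac{1}{\cV_0}\left[\cW_{0,0}
 +\beta^T\left(Z-b^T\cW b\right)^{-1}\beta\right],\qquad
 \beta_n=(b_n^T\cW)_0 ,
\ee
where $Z$ is diagonal, with
$Z_n=ie^2v_n^2r_n/\omega\equiv z(\omega\tau_n)/\nu_n$. The Drude form gives
$z(t)=1+i/t$, while (\ref{MB}) gives $z(t)\simeq-1/[16\zeta(3)t^2]$ for
$t\ll1$. With or without localization, $z(\infty)=1$ and $z(0)=\infty$.

Let $\cW'=(\cV^{-1}+\Lambda^0)^{-1}$ be the screened interaction when no
charge can pass between the edges, and let $\nu={\rm diag}(\nu_n)$. The
inversion formula used above shows that
\be
 \label{C}
 \cC\equiv\nu^{-1}-b^T\cW b=\left(\nu+\nu\,b^T\cW'b\,\nu\right)^{-1}>0,
 \qquad \cW'=\cW+\cW b\,\cC^{-1}b^T\cW .
\ee
As the $\omega\tau_n$ go from zero to infinity, $\epsilon^{-1}_\perp$
therefore goes from $\cW_{0,0}/\cV_0$ to $\cW'_{0,0}/\cV_0$. It changes by
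\be
 \label{Delta}
 \Delta=\frac{\cW'_{0,0}-\cW_{0,0}}{\cV_0}
 =\frac{\beta^T\cC^{-1}\beta}{\cV_0}\geq0 .
\ee
Let us multiply all the $\tau_n$ by a common factor $\lambda$. At fixed $q$,
$\epsilon^{-1}_\perp$ depends on $\omega$ and $\lambda$ only through
$\lambda\omega$, and by causality it is analytic in the upper half plane of
this variable. The Kramers--Kronig relation then gives
\be
 \label{area}
 \int_0^\infty\frac{d\lambda}{\lambda}\,\Gamma_\perp
 =\frac{\pi}{2}\,qK\Delta .
\ee
The SAW absorption thus has peaks of fixed total area on the scale of
$\ln\tau$. The area is set by electrostatics and is the same with and
without localization. It vanishes at $B=0$.

With the Drude form the line shape is elementary. We have
$Z-b^T\cW b=\cC+(i/\omega)T^{-1}$, where $T={\rm diag}(\nu_n\tau_n)$. Let
$\theta_j>0$ and ${\bf e}_j$ be the eigenvalues and the orthonormal
eigenvectors of $T^{1/2}\cC\,T^{1/2}$, and set
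$\Delta_j=({\bf e}_j^TT^{1/2}\beta)^2/\theta_j\cV_0$. Then
$\sum_j\Delta_j=\Delta$, and
\be
 \label{Debye}
 \epsilon^{-1}_\perp=\frac{\cW'_{0,0}}{\cV_0}
 -\sum_{j=1}^N\frac{\Delta_j}{1-i\omega\theta_j},\qquad
 \Gamma_\perp=qK\sum_{j=1}^N
 \frac{\Delta_j\,\omega\theta_j}{1+\omega^2\theta_j^2}.
\ee
Each relaxation mode gives a Debye peak in the absorption and a step in the
velocity.

In the parallel geometry $c_{ns}$ is even in $s$, $b_{ns}$ is odd, and $\cW$
does not mix even and odd vectors. Hence $g_n=q(c_n^T\cW)_0$. With
$v={\rm diag}(v_n)$, the Drude form gives
$\cU-ie^2\omega r={\cal H}-i{\cal R}$, where
\be
 {\cal H}=q^2\left(\nu^{-1}+c^T\cW c\right)-\omega^2v^{-1}\cC\,v^{-1},
 \qquad {\cal R}={\rm diag}\,(2\pi\omega/l_n).
\ee
Since $\cC\leq\nu^{-1}$, the matrix ${\cal H}$ is positive when all the
$v_n$ exceed $v_S$. Now
\be
 {\rm Im}\,({\cal H}-i{\cal R})^{-1}
 =({\cal H}{\cal R}^{-1}{\cal H}+{\cal R})^{-1}
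 \leq{\cal H}^{-1}{\cal R}\,{\cal H}^{-1},
\ee
and from (\ref{main}) and (\ref{macro}) we find, for any $ql_n$,
\be
 \label{par}
 \Gamma_\parallel\leq qK\sM\sum_n\frac{2\pi d}{e^2l_n}\,\mu_n^2,
 \qquad \mu=q\,{\cal H}^{-1}g .
\ee
Equality is approached when the backscattering is weak. The number $\mu_n$
is the charge induced in subband $n$ of the clean array, in units of the
charge needed to screen the SAW completely. The factor $2\pi d/e^2l_n$ is
the Drude sheet resistance of that subband. The parallel absorption is
therefore of the order of $qK\sM$ times a sheet resistance, and it is small
when the wires conduct well.

All the quantities can be written out for one subband, in a field so strong
that $\Lambda^0$ can be dropped. The Fermi states are Gaussians of width $a$
centered at $\pm w/2$, so that $b_s=e^{-q_s^2a^2/4}\sin(q_sw/2)$. Omitting
the subband index, we get from (\ref{C}) and (\ref{Delta})
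\be
 \label{one}
 \Delta=\frac{\cV_0b_0^2}{\pi v+U_A},\qquad
 \theta=\frac{\pi v\,\tau}{\pi v+U_A},\qquad
 U_A=\sum_s\cV_sb_s^2 .
\ee
For $qd\ll1$ we have $b_0=qw/2$ and
$U_A=(e^2/\kappa)\sum_{s\geq1}s^{-1}[1-\cos(2\pi sw/d)]\,e^{-\delta^2s^2}$,
where $\delta=\sqrt2\pi a/d$. If $a$ is small compared with $w$ and $d-w$,
we can use $\sum_s s^{-1}e^{-\delta^2s^2}\simeq\gamma/2-\ln\delta$, with
$\gamma=0.577$, and $\sum_s s^{-1}\cos2st=-\ln(2\sin t)$. This gives
\be
 U_A=\frac{e^2}{\kappa}\ln\left(\frac{\sqrt2\,e^{\gamma/2}d}{\pi a}
 \sin\frac{\pi w}{d}\right),
\ee
for any filling $w/d$ of the period. In the parallel geometry $g=q\cV_0$ and
${\cal H}\geq q^2\cV_0$, so that $\mu\leq1$. We combine (\ref{Debye}),
(\ref{par}) and (\ref{one}), and use $l=2\theta(\pi v+U_A)/\pi$. The
interaction cancels, and to leading order in $qd$
\be
 \label{ratio}
 \frac{\Gamma_\perp}{\Gamma_\parallel}\geq
 \left(\frac{\sH}{\sM}\right)^2\frac{\omega^2\theta^2}{1+\omega^2\theta^2},
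 \qquad \sH=\frac{e^2}{2\pi}\,\frac{w}{d}.
\ee
Here $\sH$ is the Hall conductivity that corresponds to the mean density of
the array.

\section{Exact results for interacting electrons}
\label{exact}

We now drop the RPA and the approximations of section \ref{wf}. The array
contains $N_e$ electrons in an area $\cA$, with mean density
$n_e=N_e/\cA$. Each electron has the Hamiltonian (\ref{H}), in which $V_c$
is now the bare confinement of its own wire. All the electrons, in the same
wire or in different wires, interact through a potential that depends on
${\bf r}_i-{\bf r}_j$. The wires are long but finite, and their ends are
included in $U$. The temperature is arbitrary.

Let $X$ be the sum of the displacements of the electrons from the axes of
their wires, $Y=\sum_iy_i$, and $J=\dot Y$. We write
$V_c+U=m\omega_0^2x^2/2+\tilde U$. The forces between the electrons cancel
in the equation of motion for $X$, which is
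\be
 \label{eom}
 \ddot X+\omega_0^2X=\omega_cJ+\frac{F}{m},\qquad
 F=-\sum_i\partial_x\tilde U({\bf r}_i).
\ee

Suppose first that the confinement is parabolic, and that in each wire $U$
is an arbitrary function of $y$ alone. Then $F=0$. A uniform field
${\bf E}e^{-i\omega t}$ adds $N_eeE_x/m$ to the right hand side of
(\ref{eom}). Taking the expectation value, we find that the electric current
densities $j_x=e\langle\dot X\rangle/\cA$ and $j_y=e\langle J\rangle/\cA$
obey
\be
 \label{jx}
 j_x=-i\omega\chi E_x-i\eta\,j_y,\qquad
 \chi=\frac{n_ee^2}{m(\omega_0^2-\omega^2)},\qquad
 \eta=\frac{\omega\omega_c}{\omega_0^2-\omega^2}.
\ee
Hence $\sigma_{xy}=-i\eta\sigma_{yy}$ and
$\sigma_{xx}=-i\omega\chi-i\eta\sigma_{yx}$. By the Onsager relation
$\sigma_{ij}(B)=\sigma_{ji}(-B)$, the component $\sigma_{yy}$ is even in
$B$. Since $\eta$ is odd, it follows that $\sigma_{yx}=i\eta\sigma_{yy}$.
Therefore
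\be
 \label{exact-sigma}
 \sigma_{xx}=-i\omega\chi+\eta^2\sigma_{yy},\qquad
 \sigma_{xy}+\sigma_{yx}=0 .
\ee
These relations hold in each realization of the disorder. They are linear,
with coefficients that are not random, so they also hold on the average.

We substitute them into (\ref{macro}), and obtain the dielectric function at
long wavelengths for any direction of the SAW,
\be
 \label{exact-eps}
 \frac{1}{\epsilon^{-1}_{0,0}}=1+\frac{q_x^2}{q^2}\,\frac{\omega\chi}{\sM}
 +i\,\frac{q_y^2+\eta^2q_x^2}{q^2}\,\frac{\sigma_{yy}(\omega)}{\sM}.
\ee
In the perpendicular geometry the long wavelength limit means $qd\ll1$. For
$q_y\neq0$ the dependence of the conductivity on $q_y$ must be negligible as
well, as it is in the localized regime $ql_n\ll1$ considered in
Ref.~\cite{RL}. When both conditions hold, $\sigma_{yy}$ can be eliminated
between the two geometries. Using
$\Gamma=qK\,{\rm Im}\,\epsilon/|\epsilon|^2$ we get
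\be
 \label{duality}
 \epsilon_\perp-1-\frac{\omega\chi}{\sM}=\eta^2(\epsilon_\parallel-1),
 \qquad
 \frac{\Gamma_\perp}{\Gamma_\parallel}
 =\eta^2\left|\frac{\epsilon_\parallel}{\epsilon_\perp}\right|^2 .
\ee
Both $\epsilon_\perp$ and $\epsilon_\parallel$ can be measured through
(\ref{Gamma}). Nothing has been assumed about the position of the Fermi
level, so these relations remain true as a subband is depopulated.

Next we allow $F\neq0$. Let $|a\rangle$ be the many electron eigenstates,
with energies $E_a$ and Gibbs weights $\varrho_a$. For an operator $A$ and
$\omega>0$ define
\be
 \cS_A(\omega)=\frac{\pi}{\cA\omega}\sum_{ab}(\varrho_b-\varrho_a)\,
 |A_{ab}|^2\,\delta(E_a-E_b-\omega).
\ee
The Kubo formula gives ${\rm Re}\,\sigma_{xx}=e^2\omega^2\cS_X$ and
${\rm Re}\,\sigma_{yy}=e^2\cS_J$. For the matrix elements that contribute,
(\ref{eom}) reads $(\omega_0^2-\omega^2)X_{ab}=\omega_cJ_{ab}+F_{ab}/m$.
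All the weights in $\cS_A$ are non-negative, so $\cS_A^{1/2}$ obeys the
triangle inequality, and
\be
 \label{triangle}
 \left|\sqrt{{\rm Re}\,\sigma_{xx}}-|\eta|\sqrt{{\rm Re}\,\sigma_{yy}}
 \right|\leq\sqrt{\sigma_F},\qquad
 \sigma_F=\frac{e^2\omega^2\cS_F}{m^2(\omega_0^2-\omega^2)^2}.
\ee
At $B=0$ we have exactly ${\rm Re}\,\sigma_{xx}=\sigma_F$. For the potential
$U_0(y)+xW(y)$ of Ref.~\cite{RL} the force is $F=-\sum_iW(y_i)$. To second
order in $W$, and without interactions, $\cS_F$ is the integral of the
correlator of $W$ with the correlator of four wave functions, and $\sigma_F$
gives the perpendicular absorption found there for a parabolic wire. That
mechanism is thus one of the two terms in (\ref{eom}), and (\ref{triangle})
bounds the correction that it makes to the dissipative part of
(\ref{exact-sigma}).

Finally, we show that low frequency absorption appears for any confinement
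and any smooth $U(x,y)$. Let $\chi_0$ be the exact static transverse
polarizability of the array, and define
\be
 \bar\omega^2=\frac{n_ee^2}{m\chi_0},\qquad
 M=m\left(1+\frac{\omega_c^2}{\bar\omega^2}\right),\qquad
 \omega_p^2=\frac{1}{N_eM}\Big\langle\sum_i\partial_y^2U({\bf r}_i)
 \Big\rangle .
\ee
For a frequency $\omega_1>\omega_p$ introduce the acute angles
$\vartheta_0$ and $\vartheta_1$ by $\tan\vartheta_0=\bar\omega/|\omega_c|$
and $\sin\vartheta_1=\omega_p/\omega_1$. We claim that if
$\vartheta_0+\vartheta_1\leq\pi/2$, then
\be
 \label{bound}
 \frac{2}{\pi}\int_0^{\omega_1}\frac{d\omega}{\omega^2}\,
 {\rm Re}\,\sigma_{xx}(\omega)\geq\chi_0\cos^2(\vartheta_0+\vartheta_1).
\ee

To prove this we use the scalar product
\be
 (A,A')=\frac{1}{\cA}\sum_{E_a\neq E_b}
 \frac{\varrho_b-\varrho_a}{E_a-E_b}\,A^*_{ab}A'_{ab},
\ee
which is real on Hermitian operators. It satisfies
$(A,A)=(2/\pi)\int_0^\infty\cS_A\,d\omega$ and
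$(\dot A,A')=-i\langle[A,A']\rangle/\cA$. The first property gives
$(X,X)=\chi_0/e^2$. The second, with $A=Y$, gives $(J,J)=n_e/m$ and
$(J,X)=0$. The total canonical momentum along the wires is, up to a
constant, $P=mJ+m\omega_cX$. Hence
\be
 (P,P)=n_eM,\qquad (P,X)=m\omega_c(X,X),\qquad
 \frac{(P,X)^2}{(P,P)(X,X)}=\frac{\omega_c^2}{\omega_c^2+\bar\omega^2},
\ee
and the angle between the directions of $X$ and $P$ is $\vartheta_0$. Only
$U$ changes the momentum, $\dot P=-\sum_i\partial_yU$. The second property,
with $A=P$, then gives $(\dot P,\dot P)=\omega_p^2(P,P)$.

Let $Q$ be the orthogonal projector that keeps the matrix elements with
$|E_a-E_b|\leq\omega_1$. The squared norm of $(1-Q)P$ is at most
$(\dot P,\dot P)/\omega_1^2$, so the angle between $P$ and the range of $Q$
is at most $\vartheta_1$. By the triangle inequality for angles, the angle
between $X$ and the range of $Q$ is at most $\vartheta_0+\vartheta_1$. The
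left hand side of (\ref{bound}) is $e^2(QX,QX)$, and the claim follows.

In long wires $\omega_p$ tends to zero with the strength of the disorder.
The bound then says that at least the fraction
$\omega_c^2/(\omega_c^2+\bar\omega^2)$ of the static polarizability comes
from absorption at frequencies that also tend to zero. This fraction
vanishes at $B=0$ and approaches one in a strong field.

\section{Discussion}
\label{discussion}

The calculation answers the question raised in Ref.~\cite{RL}. The effect of
the field on the wave functions is essential, because it makes a transverse
SAW field act as a longitudinal force $\partial_t\varphi_A/v_n$. This force
is weak, but for $qd\ll1$ it is hardly screened. The force exerted by a
parallel SAW is much stronger, but conducting wires screen it almost
completely. The perpendicular geometry thus measures the conductivity of the
wires, and the parallel geometry measures their resistivity.

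Equation (\ref{exact-eps}) makes this precise. Suppose that
$\sigma_{yy}=1/R$ is real and much larger than $\sM$, and that
$|\epsilon_\perp|\simeq1$. Then
\be
 \label{product}
 \Gamma_\perp\simeq\frac{qK\eta^2}{\sM R},\qquad
 \Gamma_\parallel\simeq qK\sM R,\qquad
 \Gamma_\perp\Gamma_\parallel\simeq(qK\eta)^2 .
\ee
The quantum oscillations of the two attenuations are in antiphase, and their
product depends neither on the disorder nor on the temperature. The
perpendicular attenuation is the larger one whenever $R<|\eta|/\sM$.

For numerical estimates we assume that a single time $\tau$ describes the
relaxation of the current in a parabolic wire. For $\omega\ll\omega_0$ this
means $1/\sigma_{yy}=R(1-i\omega\tau)$, with $R=M/n_ee^2\tau$ and
$\bar\omega=\omega_0$. Equation (\ref{exact-eps}) gives
\be
 \label{estimate}
 \epsilon_\perp=1+\frac{\omega\chi}{\sM}\left(1+
 \frac{\omega_c^2}{\omega_c^2+\omega_0^2}\,
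 \frac{i\omega\tau}{1-i\omega\tau}\right).
\ee
This is a Debye peak as in (\ref{Debye}), and its weight is the smallest one
allowed by (\ref{bound}) in the limit of weak disorder.

We take the parameters quoted in Ref.~\cite{RL} for the experiment:
$d=1\,\mu{\rm m}$, $w=0.5\,\mu{\rm m}$, $\omega=300\,{\rm neV}$, and a
density of $2.1\times10^{11}\,{\rm cm}^{-2}$, which we assign to the
interior of the wires. For GaAs we use $m=0.067\,m_0$,
$v_S=2.9\times10^5\,{\rm cm/s}$, $K=3.2\times10^{-4}$, and $\kappa=7$ near
the surface. Then $qd=0.16$, $qK=0.5\,{\rm cm}^{-1}$ and
$\sM=3.6\times10^{-7}\,\Omega^{-1}$. We estimate $\chi$ by the
polarizability of a grating of metal strips \cite{Lamb},
\be
 \frac{\omega\chi}{\sM}=\frac{qd}{\pi}\ln\sec\frac{\pi w}{2d}\simeq0.017 .
\ee
This corresponds to $\omega_0\simeq6\times10^{12}\,{\rm s}^{-1}$, so that
$|\omega_c|=\omega_0$ at $B\simeq2.2\,{\rm T}$.

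At this field the peak of (\ref{estimate}) has the height
$\Gamma_\perp\simeq2\times10^{-3}\,{\rm cm}^{-1}$, about twenty times the
attenuation estimated in Ref.~\cite{RL}. It is reached at
$R\simeq2\,\Omega$, where $qK\sM R\simeq4\times10^{-7}\,{\rm cm}^{-1}$. The
estimated anisotropy at the peak is therefore about $6\times10^3$. The bound
(\ref{ratio}) for a single subband, which includes the spatial dispersion,
gives $1.5\times10^3$. The perpendicular absorption remains the larger one
up to $R\simeq200\,\Omega$, and the parallel absorption reaches the height
of the perpendicular peak only for $R$ of about $10\,{\rm k}\Omega$.

By (\ref{l0}), the relaxation time of the highest subband falls steeply as
its bottom approaches the Fermi level. If it passes through $1/\omega$, the
perpendicular absorption goes through a peak, and this can repeat for each
subband. The theory thus gives strong subband structure across the wires and
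much weaker structure along them, which is the sense of the anisotropy
observed in Ref.~\cite{NBB96}. It also predicts that a peak lies to the side
of the threshold, where $\omega\theta_j\simeq1$. A peak should move towards
the threshold when the SAW frequency is raised, and should be accompanied by
a step of $K\Delta_j$ in $\Delta v/v$.

Some questions remain open. We have not fitted the measured traces, and we
do not address the rise of the parallel attenuation at high density that was
reported in Ref.~\cite{Boe97}. Equation (\ref{main}) shares with
Ref.~\cite{RL} the RPA and the condition $k_nl_n\gg1$, and the inequalities
(\ref{par}) and (\ref{ratio}) were derived for the Drude form of $\sigma_n$.
Equation (\ref{exact-eps}) is free of these restrictions, but it expresses
the absorption through $\sigma_{yy}$, which we have not calculated for
interacting electrons at a threshold. Since $\sigma_{yy}$ can be measured
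with contacts to the wires, this relation can be tested directly.

\end{document}
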